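\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\eps}{\epsilon}
\newcommand{\Shrink}{\textsc{Shrink}}
\newcommand{\Drop}{\textsc{Drop}}
\newcommand{\Move}{\textsc{Move}}

\title{Iterative Rounding for Generalized $k$-Median by Counting Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized $k$-median asks for a cheap clustering subject to $r$ knapsack and coverage constraints. Gupta, Moseley, and Zhou showed how to round its natural linear program until only $O(r)$ facilities are fractional, losing a factor of $6.387$ in expectation. We give a short proof of a stronger statement: a deterministic algorithm loses a factor of at most $5.947$ and leaves at most $6r$ facilities fractional. A one-paragraph token count replaces their decomposition theorem for extreme points, and a single affine objective replaces their auxiliary linear program.

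Together with known pre-processing, the same argument gives ratios $5.947+\eps$ for knapsack median and $6.437+\eps$ for $k$-median with outliers. The earlier ratios were $6.387+\eps$ and $6.994+\eps$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An instance of \emph{$k$-median} consists of facilities $F$ and clients $C$ in a metric $d$. One opens a set $S$ of $k$ facilities and pays $d(j,S)=\min_{i\in S}d(i,j)$ for each client $j$. The problem is now known to admit approximation ratios below $2$ \cite{BCF26,BGH26}.

Two of its variants are much less well understood. In \emph{knapsack median}, facilities have weights, and a budget on the total weight of $S$ replaces the bound on its size. In \emph{$k$-median with outliers} \cite{CKMN01}, only $m$ clients have to be served, and the algorithm chooses which. Constant ratios were first obtained by Kumar \cite{Kum12} and by Chen \cite{Che08}, respectively. Krishnaswamy, Li, and Sandeep \cite{KLS18} reached $7.081+\eps$ for both by iterative rounding. Gupta, Moseley, and Zhou \cite{GMZ25} refined that method to obtain $6.387+\eps$ and $6.994+\eps$, which to our knowledge are still the best bounds. Both of their results rest on one rounding theorem for a more general problem, and that theorem is our subject.

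\subsection{Generalized $k$-median}

An instance of \emph{generalized $k$-median} (GKM) adds $r_1$ knapsack constraints, given by $W\in\mathbb{Q}_+^{r_1\times F}$ and $b\in\mathbb{Q}_+^{r_1}$, and $r_2$ coverage constraints, given by vectors $a_j\in\mathbb{Q}_+^{r_2}$ for $j\in C$ and $c\in\mathbb{Q}_+^{r_2}$. A solution opens $S\subseteq F$ with $W\mathbf{1}_S\le b$ and serves $C'\subseteq C$ with $\sum_{j\in C'}a_j\ge c$, at cost $\sum_{j\in C'}d(j,S)$. We write $r=r_1+r_2$ and let $\Opt$ be the least cost. The natural relaxation is
\begin{equation}\tag{LP}\label{lp}
\begin{aligned}
\min\ \sum_{i,j}d(i,j)\,x_{ij}\qquad\text{s.t.}\qquad
&\sum_i x_{ij}\le 1\quad\forall j, && 0\le x_{ij}\le y_i\le 1\quad\forall i,j,\\
&Wy\le b, && \sum_j a_j\sum_i x_{ij}\ge c.
\end{aligned}
\end{equation}
Facility $i$ is \emph{fractional} if $0<y_i<1$.

\subsection{Our Results}

The main theorem of \cite{GMZ25} (Theorem~5.1; we use the numbering of the arXiv version) gives a randomized polynomial-time algorithm that finds a feasible solution of \eqref{lp} with $O(r)$ fractional facilities and expected cost at most $6.387\cdot\Opt$. Their explicit count is $15r$. We prove the following strengthening from first principles.

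\begin{thm}[Pseudo-Approximation for GKM]\label{thm:main}
Given a GKM instance, a deterministic polynomial-time algorithm finds a feasible solution of \eqref{lp} with at most $6r$ fractional facilities. Its cost is at most $1+\frac{24}{7\ln 2}<5.947$ times the value of \eqref{lp}, and hence at most $5.947\cdot\Opt$.
\end{thm}

The number $r$ need not be constant. We also recover the two applications in \cite{GMZ25}, with better ratios. Let $n=|F|+|C|$.

\begin{thm}\label{thm:true}
For every $\eps\in(0,1/2)$, there are deterministic $n^{O(1/\eps^2)}$-time algorithms with ratio $5.947+\eps$ for knapsack median and ratio $1+2e+\eps<6.437+\eps$ for $k$-median with outliers.
\end{thm}

Fixing $\eps=0.4$ already beats $6.387$ and $6.994$ in polynomial time.

\subsection{Overview of Techniques}\label{sec:overview}

\noindent\textbf{The existing framework.}
Our starting point is \cite{KLS18}. Each client $j$ has a set $F_j$ of facilities that serve it, and $y$ is modified until some $F_j$ holds a full unit of opening. At that point we commit to serving $j$, so a unit of opening must stay near $j$ for the rest of the run. This is arranged through a family of sets, which we call \emph{anchors}, whose total opening is held at $1$. Radii are rounded up to a shifted geometric grid. In \cite{KLS18} the anchors are disjoint. An anchor is discarded when a smaller one meets it, and the clients that relied on it follow a sequence of ever smaller anchors.

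\medskip\noindent\textbf{Overlapping anchors.}
The idea of \cite{GMZ25} is to let anchors on consecutive grid levels overlap, so that this sequence shrinks faster. We keep their two rules for discarding an anchor, and Lemma~\ref{lem:chase} follows the case analysis of their Lemma~5.5. The difficulty that overlaps create is to show that few facilities stay fractional. They do this by proving that the extreme points of an auxiliary LP decompose into $O(r)$ chains and $O(r)$ exceptional sets, and then searching a long chain for an anchor to discard.

\medskip\noindent\textbf{Two simplifications.}
First, no structure theorem is needed. When nothing can be discarded, a local token count shows that there are at most five constraints from anchors for every six fractional facilities (Lemma~\ref{lem:count}). So $y$ can still move unless at most $6r$ facilities are fractional. Token counts are a standard tool of iterative rounding \cite{LRS11}.

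Second, we shrink $F_j$ by removing just its farthest facility. This does away with inner balls and the auxiliary LP. We solve \eqref{lp} once and then move in a null space, as Harris et al.\ \cite{HLP18} do in their variant of \cite{KLS18}. It also improves the constant, because a client now pays the true length of its first hop and not the rounded length. With disjoint anchors this accounting gives $1+2e$. Etesami \cite{Ete26} recently lowered the bound $7.081$ to that same constant for metric data placement, a special case of matroid median, and we claim no priority for it.

\subsection{Organization}

Theorem~\ref{thm:main} is proved in \S\ref{sec:setup}--\ref{sec:pseudo}, which use nothing from later sections. We define the objective in \S\ref{sec:setup}, give the algorithm and the token count in \S\ref{sec:alg}, and bound the cost in \S\ref{sec:pseudo}. Theorem~\ref{thm:true} is derived in \S\ref{sec:true}, with the pre-processing deferred to Appendix~\ref{app:pre}.

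\section{An Objective for Iterative Rounding}\label{sec:setup}

For a vector $y$ and a set $A$, we write $y(A)=\sum_{i\in A}y_i$. Two sets \emph{meet} if they intersect.

\subsection{Splitting Facilities}

Take an optimal solution $(x,y)$ of \eqref{lp}. For each facility $i$, cut the interval $[0,y_i]$ at the points $x_{ij}$, $j\in C$. Each piece of positive length becomes a \emph{copy} of $i$, with the same location and the same column of $W$, and with its length as its $y$-value. Put the copy in $F_j$ if its piece lies in $[0,x_{ij}]$.

From now on $F$ is the set of copies, and we call them facilities. We have $0<y_i\le1$, and assigning $j$ to each $i\in F_j$ to the extent $y_i$ satisfies all constraints of \eqref{lp}. We call any such data $(y,(F_j))$ a \emph{split solution}. Its cost is $\sum_j\sum_{i\in F_j}d(i,j)y_i$, which here equals the value of \eqref{lp}.

\subsection{Pricing Distances}

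Fix parameters $\tau>1$ and $\kappa>0$. Except in \S\ref{sec:outliers}, we use
\[\tau=2\qquad\text{and}\qquad\kappa=24/7.\]
For an offset $\theta>0$, let $L(t)$ be the least number in the grid $\{0\}\cup\{\theta\tau^\ell:\ell\in\mathbb{Z}\}$ that is at least $t$. The \emph{price} of a distance $t$ is
\[\psi(t)=t+\kappa L(t).\]

\begin{lem}\label{lem:offset}
For any split solution, we can find $\theta$ in polynomial time such that $\sum_j\sum_{i\in F_j}\psi(d(i,j))\,y_i$ is at most $1+\kappa\frac{\tau-1}{\ln\tau}$ times its cost.
\end{lem}
\begin{proof}
Let $\theta=\tau^u$ with $u$ uniform in $[0,1)$. For $t>0$, the number $\log_\tau(L(t)/t)$ is also uniform in $[0,1)$, so $\mathbb{E}[L(t)]=t\int_0^1\tau^v\,dv=\frac{\tau-1}{\ln\tau}\,t$. Hence some $\theta$ works. Decreasing $\theta$ until the grid contains a positive distance $d(i,j)$ raises no price. It therefore suffices to try each positive distance as $\theta$. (If there is none, any $\theta$ works.)
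\end{proof}

\subsection{The Objective}

Each client is either \emph{partial} or \emph{full}, and has a \emph{back-up price} $\pi_j$. Initially every client is partial and has $\pi_j=0$. A partial client will be served only from $F_j$. A full client will also receive its missing $1-y(F_j)$ units, at price $\pi_j$ per unit. Accordingly, the objective and the coverage vector are
\begin{gather*}
\Phi=\sum_{j\in C}\Phi_j,\qquad\text{where}\quad \Phi_j=\sum_{i\in F_j}\psi(d(i,j))\,y_i+\bigl(1-y(F_j)\bigr)\pi_j,\\
\Gamma=\sum_{j\text{ partial}}a_j\,y(F_j)+\sum_{j\text{ full}}a_j .
\end{gather*}
Both are affine in $y$. Initially $\Gamma\ge c$, and $\Phi$ is the sum bounded in Lemma~\ref{lem:offset}.

\section{The Iterative Rounding Algorithm}\label{sec:alg}

\subsection{The Algorithm}

We maintain a family of \emph{anchors}, initially empty. An anchor $A$ is a set of facilities labeled with a grid value $s(A)$, its \emph{size}. The size never changes, and it is what we compare when we call one anchor smaller than another.

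\begin{definition}[Link]
An anchor is a \emph{link} if it has exactly two facilities, and each of them lies in exactly two anchors.
\end{definition}

The algorithm repeatedly performs the first of the following steps that applies. It stops when none does.

\begin{description}[leftmargin=1.5em,itemsep=5pt,topsep=5pt]
\item[\textnormal{\Shrink}] Some client $j$ has $y(F_j)=1$. Let $i$ be a facility of $F_j$ farthest from $j$, and let $R=d(i,j)$. Unless $F_j$ meets an anchor of size at most $L(R)$, create an anchor of size $L(R)$ with the same facilities as $F_j$. In either case, declare $j$ full, set $\pi_j\gets\psi(R)$, and remove $i$ from $F_j$.

\item[\textnormal{\Drop}] Two anchors $A$ and $A'$ meet, and either
\begin{enumerate}[(a)]
\item $s(A')<s(A)/2$, or
\item $s(A')<s(A)$ and both are links.
\end{enumerate}
Discard $A$.

\item[\textnormal{\Move}] Some nonzero $z\in\mathbb{Q}^F$, supported on the fractional facilities, satisfies
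\begin{equation}\label{eq:move}
z(A)=0\ \text{ for every anchor }A,\qquad Wz=0,\qquad\sum_{j\text{ partial}}a_j\,z(F_j)=0 .
\end{equation}
Negate $z$ if necessary so that $\Phi$ does not increase along $z$. Move $y$ along $z$ as far as the constraints $0\le y\le1$ and $y(F_j)\le1$ for $j\in C$ allow. Delete each facility whose value is now $0$ from $F$, from every $F_j$, and from every anchor.
\end{description}

\begin{lem}\label{lem:inv}
The algorithm runs in polynomial time and maintains the following.
\begin{enumerate}[(i)]
\item We have $0<y_i\le1$ for all $i\in F$, $y(F_j)\le1$ for all $j$, and $y(A)=1$ for every anchor $A$.
\item The vectors $Wy$ and $\Gamma$ do not change, and $\Phi$ does not increase.
\item Anchors never gain facilities, and any two facilities that have belonged to $A$ are within distance $2s(A)$. A new anchor is strictly smaller than every anchor it meets. In particular, anchors that meet have different sizes.
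\end{enumerate}
\end{lem}
\begin{proof}
Items (i) and (iii) can be read off the steps, and \Move{} respects (ii) by construction. Consider a \Shrink{}. Since $y(F_j)=1$ beforehand, client $j$ contributes $a_j$ to $\Gamma$ both before and after. The last term of $\Phi_j$ is $0$ before and $y_i\,\psi(R)$ after, which is exactly the term that leaves the sum over $F_j$. So $\Phi$ is unchanged.

Each \Shrink{} removes an element from some $F_j$, and there are no more \Drop{} steps than \Shrink{} steps. Each \Move{} deletes a facility, or raises one to $1$ for good, or is followed by a \Shrink{}. So the number of steps is polynomial. Gaussian elimination on \eqref{eq:move}, whose coefficients do not involve $y$, gives an integer vector $z$ of polynomial bit size. A \Move{} multiplies the common denominator of $y$ by some $|z_i|$ or $|z(F_j)|$, so bit sizes remain polynomial.
\end{proof}

\subsection{Counting the Fractional Facilities}

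\begin{lem}[Token Count]\label{lem:count}
When the algorithm stops, at most $6r$ facilities are fractional.
\end{lem}
\begin{proof}
Let $f$ be the number of fractional facilities, and $g$ the number of anchors that contain one. Each of these anchors has at least two facilities, all fractional, because $y(A)=1$. As \Move{} does not apply, $f\le g+r$.

Anchors that meet have different sizes, and \Drop{} does not apply. So by rule (a) no facility lies in three anchors, and by rule (b) no facility lies in two links. Let each fractional facility pay tokens as follows.
\begin{itemize}
\item If it lies in only one anchor, it pays that anchor $4$ tokens.
\item If it lies in two, it pays each of them $3$ tokens if that anchor is a link, and $2$ if not.
\end{itemize}
No facility pays more than $5$. A link receives $3+3$. An anchor with three or more facilities receives at least $2+2+2$. Any other anchor among the $g$ has two facilities, one of which lies in no other anchor, so it receives at least $4+2$. Hence $6g\le5f$, and $f\le\frac56f+r$ gives $f\le6r$.
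\end{proof}

\section{Pseudo-Approximation for GKM}\label{sec:pseudo}

It remains to show that each full client can be served at its back-up price. Call an anchor \emph{final} if it is present when the algorithm stops. For a client or facility $p$, let
\[h(p)=\min_{A\text{ final}}\ \max_{i\in A}\ d(p,i).\]
The triangle inequality gives $h(p)\le d(p,q)+h(q)$.

\subsection{Distance to a Final Anchor}

\begin{lem}\label{lem:chase}
If facility $p$ ever belongs to an anchor $A$ of size $s$, then $h(p)\le\kappa s=\frac{24}{7}s$.
\end{lem}
\begin{proof}
We use induction over the finitely many sizes that occur. If $A$ is final, then $h(p)\le2s$. Otherwise $A$ is dropped on account of a smaller anchor $A'$. Let $u$ be a facility they share at that time. Since $d(p,u)\le2s$, it suffices to show $h(u)\le\frac{10}{7}s$.

If rule (a) was used, then $s(A')\le s/4$, and induction gives $h(u)\le\kappa s/4=\frac67s$. So suppose rule (b) was used. Then $s(A')\le s/2$. Just after the drop, $A'$ has two facilities and is the only anchor containing $u$. There are three possibilities for $A'$.
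\begin{enumerate}
\item It is final. Then $h(u)\le2s(A')\le s$.
\item It is later dropped by rule (a). It then shares a facility $v$ with an anchor of size at most $s/8$. By induction, $h(u)\le d(u,v)+h(v)\le s+\kappa s/8=\frac{10}{7}s$.
\item It is later dropped by rule (b). At that time $A'$ is a link, so it still contains $u$, and $u$ lies in a second anchor $A''$. This anchor was created after $A$ was dropped, and it met $A'$ when it was created. By Lemma~\ref{lem:inv}(iii) it is smaller than $A'$, so $s(A'')\le s/4$. Induction gives $h(u)\le\frac67s$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:backup}
When the algorithm stops, every full client $j$ has $h(j)\le\pi_j$.
\end{cor}
\begin{proof}
Consider the last \Shrink{} of $j$, with its value $R$. Whether or not it creates an anchor, some facility $p$ with $d(j,p)\le R$ then lies in an anchor of size at most $L(R)$. So $h(j)\le R+\kappa L(R)=\pi_j$.
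\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve \eqref{lp}, split the solution, choose $\theta$ by Lemma~\ref{lem:offset}, and run the algorithm. With the final $y$ and $F_j$, set $x_{ij}=y_i$ for all $j$ and $i\in F_j$. If $j$ is full, Corollary~\ref{cor:backup} gives a final anchor $A$ lying entirely within distance $\pi_j$ of $j$. Since $y(A\setminus F_j)\ge1-y(F_j)$, we can assign the missing $1-y(F_j)$ units of $j$ to $A\setminus F_j$ while keeping $x_{ij}\le y_i$. All other $x_{ij}$ are zero.

The coverage of this assignment is $\Gamma$, and client $j$ pays at most $\Phi_j$. By Lemmas~\ref{lem:inv} and~\ref{lem:offset}, the solution is feasible and costs at most $1+\frac{24}{7\ln2}$ times the value of \eqref{lp}.

Finally, merge the copies of each original facility: add their $x$-values, and add their $y$-values, capping the sum at $1$. The cost is unchanged. Feasibility is preserved because $W\ge0$ and $\sum_ix_{ij}\le1$. An original facility is fractional only if one of its copies is, so by Lemma~\ref{lem:count} at most $6r$ are.
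\end{proof}

\section{True Approximations}\label{sec:true}

We now prove Theorem~\ref{thm:true}. Both problems have $r=2$: one knapsack constraint, and one constraint that $m$ clients be served. Knapsack median has $m=|C|$, and $k$-median with outliers has unit weights and budget $k$. Given $S$, we serve the $m$ clients closest to $S$. This costs no more than any fractional assignment of $m$ or more units of clients to $S$.

\subsection{Pre-Processing and Closing Facilities}

We use the sparsification of \cite{KLS18} in the following form, proved in Appendix~\ref{app:pre}. For a split solution, let $\rho_j=\max_{i\in F_j}d(i,j)$.

\begin{lem}[Pre-Processing]\label{lem:pre}
Let $0<\delta\le1/12$. In time $n^{O(1/\delta^2)}$ we can list split solutions, each with a set $S_0$ of original facilities, so that one of them has the following properties. It costs at most $(1+O(\delta))\Opt$, and the copies of each facility in $S_0$ have total value $1$. Calling these copies \emph{pre-opened}, every other copy $i$ satisfies:
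\begin{enumerate}[(P1)]
\item $\sum_{j:\,i\in F_j}d(i,j)\le O(\delta^2)\Opt$;
\item for every $t>0$, at most $O(\delta^2)\Opt/t$ clients $j$ have $i\in F_j$, $d(i,j)\le\delta t$, and $\rho_j\ge2t$.
\end{enumerate}
\end{lem}

We take $\delta=\Theta(\eps)$, round every solution on the list, and output the cheapest feasible result. So we need only analyze the solution described in the lemma. Before rounding, we place a dummy client $j$ at each facility of $S_0$, with $a_j=0$ and with $F_j$ the set of copies of that facility. Dummy clients add nothing to $\Phi$, and they become full with $\pi_j=0$.

In both applications below, $\psi(t)\le(1+\kappa\tau)t\le10t$, Corollary~\ref{cor:backup} holds, and at most $12$ facilities remain fractional. The next lemma uses these three facts.

\begin{lem}\label{lem:close}
Let $S$ meet every final anchor. Then $d(i,S)=0$ for each pre-opened copy $i$, and
\[\sum_{j\text{ full}}d(j,S)\le\sum_{j\text{ full}}\Phi_j+O(\delta)\Opt .\]
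\end{lem}
\begin{proof}
Every full client has $d(j,S)\le h(j)\le\pi_j\le10\rho_j$, where $\rho_j$ refers to the initial $F_j$. Applying this to the dummy clients gives the first claim. If the final $F_j$ contains only pre-opened copies, then $\Phi_j$ is a convex combination of numbers that are at least $d(j,S)$, so $d(j,S)\le\Phi_j$.

For any other full client, the final $F_j$ contains a copy $i$ that is not pre-opened. This copy is fractional because $y(F_j)<1$, so there are at most $12$ choices of $i$. Fix one, let $t=d(i,S)/21$, and consider the full clients with $i\in F_j$. Those with $d(i,j)\ge\delta t$ have $d(j,S)\le(1+21/\delta)\,d(i,j)$, and pay $O(\delta)\Opt$ in total by (P1). The rest have $20t<d(j,S)<22t$ and hence $\rho_j\ge2t$. By (P2) they pay $O(\delta^2)\Opt$ in total.
\end{proof}

\subsection{Knapsack Median}

Run the algorithm of \S\ref{sec:alg}. Every client starts with $y(F_j)=1$ and so becomes full. Final anchors that meet have consecutive positive grid values as sizes. Coloring by the parity of the exponent thus splits the final anchors into two families, each consisting of disjoint sets; anchors of size $0$ meet no others and may take either color. Hence the system
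\[y'(A)=1\ \text{ for every final }A,\qquad 0\le y'\le1\]
is totally unimodular, like that of bipartite matching \cite{Sch86}. The final $y$ satisfies it, so a minimum-weight vertex gives a set $S$ that is within budget and meets every final anchor. By Lemma~\ref{lem:close}, $S$ costs at most $\Phi+O(\delta)\Opt\le(5.947+O(\delta))\Opt$.

\subsection{$k$-Median with Outliers}\label{sec:outliers}

Here we use the simpler rule of \cite{KLS18}: \Drop{} discards any anchor that meets a smaller one. Take a rational $\tau\in[2,3]$ and $\kappa=2\tau/(\tau-1)$. Lemma~\ref{lem:inv} is unaffected. The induction in Lemma~\ref{lem:chase} becomes $h(p)\le2s+\kappa s/\tau=\kappa s$, so Corollary~\ref{cor:backup} still holds. By Lemma~\ref{lem:offset}, $\Phi\le(1+2\tau/\ln\tau)(1+O(\delta))\Opt$, and we choose $\tau$ so that the first factor is at most $1+2e+\delta$. Before the run, we make $y(F)$ an integer, still at most $k$, by adding if necessary one copy that lies in no $F_j$.

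The final anchors are disjoint. Partition the $f$ fractional facilities into $g$ groups: one for each anchor that contains any, and one for those left over, if there are any. Each group has an integer total value, so $f\ge2g$. If $z$ sums to zero on each group and satisfies the coverage equation, then it satisfies \eqref{eq:move}. So $f\le g+1$. Hence either $f=0$, or there are exactly two fractional facilities $u,v$, with $y_u+y_v=1$.

If $f=0$, every partial client has $F_j=\emptyset$. We open the facilities of value $1$ and serve the full clients. Otherwise we also open one of $u,v$. Either choice gives a set $S$ of at most $k$ facilities that meets every final anchor. A partial client has $y(F_j)<1$, so its $F_j$ is $\emptyset$, $\{u\}$, or $\{v\}$. Let $n_u$ and $n_v$ count the partial clients of the last two kinds. Besides the full clients, it suffices to serve $n_uy_u+n_vy_v$ units.
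\begin{itemize}
\item If one of the two, say $u$, is pre-opened, we open $v$. Then $d(u,S)=d(v,S)=0$, so each partial client can keep its fractional assignment at cost at most $\Phi_j$.
\item Otherwise, say $n_u\ge n_v$. We open $u$ and serve its $n_u\ge n_uy_u+n_vy_v$ partial clients entirely, at cost $O(\delta^2)\Opt$ by (P1).
\end{itemize}
In all cases Lemma~\ref{lem:close} bounds the total by $\Phi+O(\delta)\Opt\le(1+2e+O(\delta))\Opt$. This proves Theorem~\ref{thm:true}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:pre}: Pre-Processing}\label{app:pre}

The construction is that of \cite{KLS18}, arranged to cover both problems at once. Let $(S^*,C^*)$ be an optimal solution, and write $d_j=d(j,S^*)$. Guess $U\in[\Opt,2\Opt]$ among $0$ and the numbers $2^\ell d(i,j)$ with $0\le\ell\le\lceil\log_2n\rceil$. Put $M=\delta^2U$.

\medskip\noindent\textbf{Guessing the expensive parts.}
Let $S_0$ start as the set of facilities in $S^*$ whose clients cost more than $M$ in total; there are at most $1/\delta^2$ of them. Let $C_0=\emptyset$. While some $p\in C^*$ violates
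\begin{equation}\label{eq:sparse}
d_p\cdot\bigl|\{j\in C^*\setminus C_0: d(j,p)\le6\delta d_p\}\bigr|\le M,
\end{equation}
add to $C_0$ all clients within $6\delta d_p$ of $p$, and add the facility serving $p$ to $S_0$. Each such client $j$ has $d_j\ge(1-6\delta)d_p\ge d_p/2$ and $d(j,S_0)\le\frac{1+6\delta}{1-6\delta}\,d_j$. Each round therefore moves clients of $C^*$ of total cost more than $M/2$ into $C_0$, and there are at most $2/\delta^2$ rounds. So $(S_0,C_0)$ is determined by $O(1/\delta^2)$ points, and we enumerate all possibilities.

\medskip\noindent\textbf{Limiting connection distances.}
We label the clients outside $C_0$. Go through the positive facility--client distances $t$ in decreasing order, and for each $t$ go through the unlabeled clients $j\notin C_0$. Give $j$ the label $R_j=t$ if $(N+1)t\le2M$, where $N$ is the current number of labeled clients within $2\delta t$ of $j$. Clients never labeled get $R_j=0$. For every facility $i$ and $t>0$,
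\begin{equation}\label{eq:labels}
\bigl|\{j\notin C_0: d(i,j)\le\delta t,\ R_j\ge t\}\bigr|\le2M/t .
\end{equation}
Indeed, the last client of this set to be labeled counted all the others in its $N$.

Call $j\in C^*\setminus C_0$ \emph{blocked} if $R_j<d_j$. One at a time, we give the blocked clients distinct substitutes $\sigma(j)\notin C^*\cup C_0$ with $R_{\sigma(j)}\ge d_j$ and $d(j,\sigma(j))\le2\delta d_j$. Let $t=d_j$, and let $Q\ni j$ be the set of clients of $C^*\setminus C_0$ within $6\delta t$ of $j$. By \eqref{eq:sparse}, $|Q|t\le M$. Since $j$ was refused the label $t$, there are at least $2|Q|$ \emph{candidates}: clients within $2\delta t$ of $j$ whose label is at least $t$.

The candidates in $C^*$ lie in $Q$. If a candidate is already in use as $\sigma(j')$, then $d(j,j')\le2\delta t+2\delta d_{j'}$. Together with $d_{j'}\le t+d(j,j')$, this gives $d_{j'}\le2t$ and $d(j,j')\le6\delta t$, so $j'\in Q\setminus\{j\}$. At most $2|Q|-1$ candidates are thus ruled out, and we take another as $\sigma(j)$.

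\medskip\noindent\textbf{A stronger relaxation.}
Modify the optimal solution by connecting $C^*\cap C_0$ to $S_0$, and by serving $\sigma(j)$ from $j$'s facility in place of each blocked $j$. The result serves as many clients and costs at most $(1+O(\delta))\Opt$. Since $d(j,\sigma(j))\le2\delta d_j$, it also satisfies
\begin{align*}
&y_i=1 &&\text{for }i\in S_0,\\
&\textstyle\sum_jd(i,j)\,x_{ij}\le2My_i &&\text{for }i\notin S_0,\\
&x_{ij}=0 &&\text{if }j\notin C_0\text{ and }d(i,j)>2R_j,\\
&x_{ij}=0 &&\text{if }i\notin S_0\text{, and }j\in C_0\text{ or }d(i,j)>2M.
\end{align*}
We add these constraints to \eqref{lp} and compute an optimal solution $(x,y)$, skipping any guess for which there is none.

\medskip\noindent\textbf{Balanced splitting.}
Split the facilities of $S_0$ as in \S\ref{sec:setup}. For $i\notin S_0$ with $y_i>0$, give each point of $[0,y_i]$ a load, initially $0$. For each client $j$ in turn, select a least loaded part of total length $x_{ij}$ and add $d(i,j)$ to its load. This cuts at most one existing piece in two. The final pieces are the copies of $i$, and $F_j$ receives those selected for $j$.

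Each increment is at most $2M$ and goes to a least loaded part, so loads never differ by more than $2M$. The final average load is at most $2M$. Every load is therefore at most $4M$, which is (P1). Finally, if $F_j$ contains a copy of some $i\notin S_0$, then $j\notin C_0$ and so $\rho_j\le2R_j$. Thus (P2) follows from \eqref{eq:labels}.\qed

\end{document}
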